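\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title{\textbf{Global large-friction limit of the two-dimensional compressible Navier-Stokes-Euler system with large data}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the compressible Navier-Stokes-Euler system on the two-dimensional torus as the drag coefficient tends to infinity. The fluid pressure grows like $\rho^\gamma$ with $\gamma\ge2$. The initial data have finite energy and arbitrary size; vacuum is allowed, and the two densities are unrelated. We prove that every family of weak solutions converges along a subsequence, on any time interval, to a finite-energy weak solution of the one-velocity drift-flux system with pressure $P(\rho)+n$. The same proof applies to the compressible Navier-Stokes-Vlasov-Fokker-Planck system. In two dimensions, this justifies the hydrodynamic limit of Carrillo-Goudon and Mellet-Vasseur globally in time, without assuming that the limit is smooth. The main point is the strong convergence of the fluid density, although the particle density has no renormalized equation and is bounded only in $L\log L$.
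\end{abstract}

\section{Introduction}

We consider the compressible Navier-Stokes-Euler (NS-Euler) system on $\T=\R^2/\mathbb{Z}^2$ with drag coefficient $1/\e$:
\begin{equation}\label{NSE}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=\mathcal{A}u+\tfrac1\e n(w-u),\\
&\partial_tn+\dv(nw)=0,\\
&\partial_t(nw)+\dv(nw\otimes w)+\nabla n=\tfrac1\e n(u-w).
\end{aligned}\right.
\end{equation}
Here $(\rho,u)$ are the density and velocity of a viscous fluid, and $(n,w)$ are those of the particles suspended in it. The viscous operator is $\mathcal{A}u=\mu\Delta u+(\mu+\lambda)\nabla\dv u$, with $\mu>0$ and $\nu:=2\mu+\lambda>0$. The pressure $P\in C^1([0,\infty))\cap C^\infty((0,\infty))$ satisfies
\begin{equation}\label{P}
P(0)=0,\qquad P'(z)>0\ \text{ and }\ z|P''(z)|\le CP'(z)\ \ (z>0),\qquad P(z)\sim z^\gamma\ \ (z\ge1),\qquad\gamma\ge2.
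\end{equation}
The model case is $P(\rho)=\rho^\gamma$. At the kinetic level, the last two equations of \eqref{NSE} are replaced by the Vlasov-Fokker-Planck equation for $f(t,x,\xi)\geq0$, $\xi\in\R^2$:
\begin{equation}\label{VFP}
\partial_tf+\xi\cdot\nabla_xf=\tfrac1\e\dv_\xi\big((\xi-u)f+\nabla_\xi f\big)+\varkappa\dv_\xi\big((\xi-w)f+\nabla_\xi f\big),\qquad (n,nw):=\int_{\R^2}(1,\xi)f\,d\xi.
\end{equation}
We call \eqref{VFP}, together with the first two equations of \eqref{NSE}, the NS-VFP system. The case $\varkappa=0$ is the model of \cite{CG,MV07,MV08}. A strong local alignment $\varkappa\to\infty$ leads to \eqref{NSE}, cf. \cite{CJ}. The relaxation time $\e$ is small for fine particles, and as $\e\to0$ both models formally reduce to the drift-flux system
\begin{equation}\label{DF}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad\partial_tn+\dv(nu)=0,\\
&\partial_t\big((\rho+n)u\big)+\dv\big((\rho+n)u\otimes u\big)+\nabla\big(P(\rho)+n\big)=\mathcal{A}u.
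\end{aligned}\right.
\end{equation}

For fixed $\e$, the system \eqref{NSE} is well understood near equilibrium. Global solutions and their decay were studied in Sobolev spaces in \cite{Choi,WZZ}, and Li and Shou \cite{LS} obtained global existence and optimal decay rates in critical Besov spaces. These results show that drag and viscosity together keep small solutions regular. For large data one has to expect shocks in the Euler phase.

The limit $\e\to0$ was derived formally from NS-VFP by Carrillo and Goudon \cite{CG}. Mellet and Vasseur \cite{MV08} justified it by the relative entropy method, for as long as \eqref{DF} has a smooth solution; see also \cite{FQW}. For the pressureless version of \eqref{NSE}, Li, Shou and Zhang \cite{LSZ} proved convergence for all time when the data are small in critical spaces. For an incompressible carrier fluid we refer to \cite{GJV,LW}. On the other hand, global weak solutions of \eqref{DF} with large data were constructed by Vasseur, Wen and Yu \cite{VWY}, assuming that $n_0$ and $\rho_0$ are comparable. Further two-fluid pressure laws are treated in \cite{NP,Wen,LSdf}.

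It has remained open, as far as we know, whether \eqref{DF} describes the limit of \eqref{NSE} or of NS-VFP for large data in several dimensions once the smoothness of the limit is no longer available. We answer this question in two dimensions.

\vspace{1ex}
Let $Q_T:=(0,T)\times\T$, $H(z):=z\int_1^zP(s)s^{-2}ds$, and
\[
\mathcal{E}:=\int_{\T}\Big(\frac12\rho|u|^2+H(\rho)+\frac12n|w|^2+n\log n\Big)dx,\qquad
\mathcal{V}:=\int_{\T}\big(\mu|\nabla u|^2+(\mu+\lambda)|\dv u|^2\big)dx.
\]
Note that $\mathcal{V}\ge\min\{\mu,\nu\}\|\nabla u\|_{L^2}^2$. We use a wide notion of solution, in which the Euler phase may carry a Reynolds stress.

\begin{defn}\label{def1}
A dissipative weak solution of \eqref{NSE} on $(0,T)$ consists of $\rho,n\ge0$, $u\in L^2(0,T;H^1)$, $w$, and a weakly measurable family $\mathfrak{R}(t)$ of measures with values in the nonnegative symmetric matrices, with the following properties. The system \eqref{NSE}, with $\dv\mathfrak{R}$ added to the left-hand side of its last equation, holds in the sense of distributions on $[0,T)\times\T$ with data $(\rho_0,\rho_0u_0,n_0,n_0w_0)$. Moreover, for a.e. $t$,
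\begin{equation}\label{EI}
\mathcal{E}(t)+\frac12\int_{\T}\tr\mathfrak{R}(t)+\int_0^t\mathcal{V}\,d\tau+\frac1\e\int_0^t\!\!\int_{\T}\big(n|u-w|^2+\tr\mathfrak{R}\big)\le\mathcal{E}_0,
\end{equation}
where $\mathcal{E}_0$ is the energy of the data.
\end{defn}

Classical solutions and energy-admissible weak solutions correspond to $\mathfrak{R}=0$. The data may depend on $\e$, and we assume only that
\begin{equation}\label{data}
\sup_\e\mathcal{E}_0^\e<\infty,\qquad(\rho_0^\e,n_0^\e)\to(\rho_0,n_0)\ \text{in }L^1,\qquad\rho_0^\e u_0^\e+n_0^\e w_0^\e\to m_0\ \text{in }\mathcal{D}',
\end{equation}
where $\rho_0$ and $n_0$ have positive total mass. Our first result concerns the NS-Euler system.

\begin{theorem}\label{thm1}
Assume \eqref{P} and let $T>0$. Let $(\rho^\e,u^\e,n^\e,w^\e,\mathfrak{R}^\e)$, $\e\to0$, be any dissipative weak solutions of \eqref{NSE} on $(0,T)$ whose data satisfy \eqref{data}. Then, along a subsequence,
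\begin{equation}\label{conv}
\left\{\begin{aligned}
&\rho^\e\to\rho\ \text{ in }L^\gamma(Q_T),&&\sqrt{\rho^\e}u^\e\to\sqrt\rho u\ \text{ in }L^2(Q_T),\\
&n^\e\to n\ \text{ in }C([0,T];L^1_{\rm weak}),&&u^\e\wto u\ \text{ in }L^2(0,T;H^1),\\
&n^\e w^\e\to nu\ \text{ in }\mathcal{D}'(Q_T),&&n^\e w^\e\otimes w^\e\to nu\otimes u\ \text{ in }\mathcal{D}'(Q_T).
\end{aligned}\right.
\end{equation}
The limit solves \eqref{DF} in the sense of distributions on $[0,T)\times\T$ with data $(\rho_0,n_0,m_0)$. Both continuity equations hold in the renormalized sense, and for a.e. $t\in(0,T)$,
\begin{equation}\label{EIlim}
\int_{\T}\Big(\frac12(\rho+n)|u|^2+H(\rho)+n\log n\Big)(t)\,dx+\int_0^t\mathcal{V}\,d\tau\le\limsup_{\e\to0}\mathcal{E}_0^\e.
\end{equation}
\end{theorem}

Next, we turn to the kinetic model. Set
\[
\mathcal{F}:=\int_{\T}\Big(\frac12\rho|u|^2+H(\rho)+\int_{\R^2}f\big(\log(2\pi f)+\tfrac12|\xi|^2\big)d\xi\Big)dx,\qquad
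\mathcal{D}:=\int_{\R^2}\big|2\nabla_\xi\sqrt f+(\xi-u)\sqrt f\big|^2d\xi.
\]
By a weak solution of NS-VFP we mean a distributional solution on $[0,T)$ with $\rho,f\ge0$, $u\in L^2(0,T;H^1)$ and $(1+|\xi|^2+|\log f|)f\in L^\infty(0,T;L^1)$, which satisfies
\begin{equation}\label{EIk}
\mathcal{F}(t)+\int_0^t\mathcal{V}\,d\tau+\frac1\e\int_0^t\!\!\int_{\T}\mathcal{D}\,dx\,d\tau\le\mathcal{F}_0\qquad\text{for a.e. }t.
\end{equation}

\begin{theorem}\label{thm2}
Assume \eqref{P} and let $T>0$. Let $(\rho^\e,u^\e,f^\e)$, $\e\to0$, be any weak solutions of NS-VFP on $(0,T)$, with arbitrary $\varkappa=\varkappa^\e\ge0$. Suppose that the data satisfy \eqref{data} with $\mathcal{F}_0^\e$ in place of $\mathcal{E}_0^\e$. Then all conclusions of Theorem \ref{thm1} hold, with $\mathcal{F}_0^\e$ in \eqref{EIlim}. In addition,
\begin{equation}\label{Max}
\Big\|f^\e-\frac{n^\e}{2\pi}e^{-|\xi-u^\e|^2/2}\Big\|_{L^2(0,T;L^1(\T\times\R^2))}\le C\sqrt\e.
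\end{equation}
\end{theorem}

\begin{remark}
Any fixed data of finite energy with positive masses satisfy \eqref{data}. In particular $u_0\neq w_0$ is allowed, the densities may be unbounded, and either of them may vanish where the other does not. If the solutions are global, a diagonal argument gives one subsequence for all $T$.
\end{remark}

\begin{remark}
Theorems \ref{thm1}--\ref{thm2} apply to every family of solutions, and we do not construct such families here. Large-data weak solutions of kinetic-fluid systems of the type NS-VFP are constructed in \cite{MV07,CJ}; these papers are written for bounded domains of $\R^3$. For \eqref{NSE}, large-data existence raises the same difficulties as for the Euler equations, which is why we admit $\mathfrak{R}\ne0$. Our argument gives no rate for \eqref{conv}. It does not cover $\gamma<2$, nor three dimensions, where we cannot exclude concentration of the kinetic energy of the particles.
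\end{remark}

We now describe the proof. The energy inequality gives $\sqrt n(w-u)=O(\sqrt\e)$ at once, and the problem is to identify the limit of $P(\rho^\e)$. The compactness arguments for \eqref{DF} in \cite{VWY,NP,Wen} reduce the pressure to one variable, using that $n/\rho$ is transported by $u$. This fails for $\e>0$. Formally $w-u\approx-\e\nabla\log n$, so that
\[
\partial_tn+\dv(nu)\approx\e\Delta n,\qquad\partial_t\rho+\dv(\rho u)=0,
\]
and the two phases slip through each other at the length scale $\sqrt\e$. Furthermore, $w$ has no regularity and $n$ is bounded only in $L\log L$, so the equation of $n$ cannot be renormalized.

First, we show that the particles do not concentrate (Lemma \ref{lem:morrey}). For this we apply an interaction Morawetz estimate in the spirit of \cite{CKSTT} to the total momentum, from which the drag cancels. A closely related estimate was used by Plotnikov and Weigant \cite{PW} for a single isothermal fluid.

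Second, we replace $n$ by its average $N$ at a scale $\ell$ \emph{slightly below} $\sqrt\e$. Since $\ell\ll\sqrt\e$, the unresolved part of the drag is negligible, and the fluid feels the pressure $P(\rho)+N$. Since $\ell$ is close to $\sqrt\e$, the inertia of the particles is also negligible in the equation of $N$. A computation similar to that of the Bresch-Desjardins entropy \cite{BD} then shows that convex functions of $N$ are approximate subsolutions of the renormalized equation (Lemma \ref{lem:renorm}).

Third, we prove the effective viscous flux identity of Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for functions of $\rho$ and for functions of $N$ (Lemma \ref{lem:flux}). The equation of $N$ has a source that is only bounded in $L^1$, and we handle it by truncating the test function.

Finally, the oscillations of $\rho$ and $N$ have no sign separately, but they do in the total free energy $H(\rho)+N\log N$. We follow the joint Young measure of $(\rho,N)$ along the trajectories of the limit flow. Its moments stay bounded along almost every trajectory, and the defect of the free energy satisfies a linear Gr\"onwall inequality (Lemma \ref{lem:dirac}). Measuring oscillations by an energy defect is an idea of Bresch and Burtea \cite{BB} for a single density.

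\vspace{1ex}
The paper is organized as follows. In Section \ref{sec2}, we reduce both theorems to one proposition and derive the uniform estimates. Section \ref{sec3} treats the equation of $N$ and the effective viscous flux. In Section \ref{sec4}, we pass to the limit. Notation and some tools are collected in Section \ref{app}.

\section{Uniform estimates}\label{sec2}

\subsection{The a-priori estimates}

We omit the superscript $\e$ until Section \ref{sec4}. Both models have the form
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,&&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=\mathcal{A}u+F,\\
&\partial_tn+\dv(nw)=0,&&\partial_t(nw)+\dv(nw\otimes w+\Theta)=-F,
\end{aligned}\right.
\end{equation}
where $F:=\frac1\e n(w-u)$ and $\Theta(t)$ is a measure with values in the nonnegative symmetric matrices.

\begin{prop}\label{prop}
Assume \eqref{P}. Consider solutions of \eqref{sys} whose data converge as in \eqref{data}. Suppose that, uniformly in $\e$,
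\begin{gather}
\operatorname*{ess\,sup}_{t}\Big(\int_{\T}\big(\rho|u|^2+\rho^\gamma+n|w|^2+n\log(2+n)\big)dx+\|\Theta\|_{\mathcal{M}}\Big)+\|u\|^2_{L^2_T(H^1)}\lesssim1,\label{H1}\\
\iint_{Q_T}n|w-u|^2\lesssim\e,\qquad\int_0^T\|\Theta-nI\|_{\mathcal{M}}\,dt\lesssim\sqrt\e,\label{H2}\\
\Theta\ge\vartheta nI\quad\text{for some function }\vartheta>0\text{ with }\iint_{Q_T}\frac n\vartheta\lesssim1.\label{H3}
\end{gather}
Then \eqref{conv} holds along a subsequence. The limit solves \eqref{DF} with data $(\rho_0,n_0,m_0)$, and both continuity equations are renormalized.
\end{prop}

The proof of Proposition \ref{prop} occupies the rest of the paper. We first deduce the theorems from it.

\vspace{1ex}
\noindent\underline{\textbf{Proof of Theorem \ref{thm1}:}} Take $\Theta=nI+\mathfrak{R}$ and $\vartheta=1$. The mass of $\rho$ is bounded below, and
\[
\Big|\int u\Big|\int\rho\le\int\rho|u|+C\|\rho\|_{L^2}\|\nabla u\|_{L^2}.
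\]
Hence \eqref{EI} implies \eqref{H1}--\eqref{H3}, and Proposition \ref{prop} applies. The energy is a convex functional of $(\rho,\rho u,n,nw)$, so \eqref{EIlim} follows from \eqref{EI} by weak lower semicontinuity. \hfill$\square$

\vspace{1ex}
\noindent\underline{\textbf{Proof of Theorem \ref{thm2}:}} Let $\Theta:=\int(\xi-w)\otimes(\xi-w)f\,d\xi$. Comparing $f$ with Maxwellians of temperature $2$ and $1$ in Gibbs' inequality, we get
\[
\int f\big(\log(2\pi f)+\tfrac12|\xi|^2\big)d\xi\ge\max\Big\{n\log\frac n2+\frac14\int|\xi|^2f\,d\xi,\ \ n\log n+\frac12n|w|^2\Big\}.
\]
Thus \eqref{EIk} gives \eqref{H1}, $\mathcal{E}\le\mathcal{F}$ and $\iint\mathcal{D}\lesssim\e$. Put $\mathcal{J}:=\nabla_\xi f+(\xi-u)f$ and $\mathcal{I}:=4\int|\nabla_\xi\sqrt f|^2d\xi$. Integration by parts in $\xi$ yields
\[
\int\mathcal{J}\,d\xi=n(w-u),\qquad\int(\xi-w)\otimes\mathcal{J}\,d\xi=\Theta-nI,\qquad\mathcal{I}+\int|\xi-u|^2f\,d\xi=\mathcal{D}+4n.
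\]
Therefore $n|w-u|^2\le\mathcal{D}$ and $|\Theta-nI|\le(\mathcal{D}\tr\Theta)^{1/2}$, which proves \eqref{H2}. For a unit vector $e$,
\[
n=-\int\big((\xi-w)\cdot e\big)(e\cdot\nabla_\xi f)\,d\xi\le(e\cdot\Theta e)^{1/2}\mathcal{I}^{1/2}.
\]
So \eqref{H3} holds with $\vartheta=n/\mathcal{I}$ on $\{n>0\}$.

Since $(1+|\xi|^2+|u|^2+|w|^2)f$ is integrable, we may test \eqref{VFP} with cut-offs of $1$ and $\xi$ and remove the cut-offs. The alignment term does not contribute, and we obtain \eqref{sys}. We now conclude as for Theorem \ref{thm1}. Finally, by the Gaussian logarithmic Sobolev inequality and the Csisz\'ar-Kullback inequality, the $L^1_\xi$ norm of the difference in \eqref{Max} is at most $(n\mathcal{D})^{1/2}$. This gives \eqref{Max}. \hfill$\square$

\subsection{Non-concentration of the particles}

From now on the assumptions of Proposition \ref{prop} are in force and $\e$ is small. We write $\sigma:=\rho+n$.

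\begin{lemma}\label{lem:morrey}
There are functions $A=A^\e(t)\ge1$, bounded in $L^{3/2}(0,T)$, such that for a.e. $t$,
\begin{equation}\label{morrey}
\int_{B_r(x)}\sigma(t,y)\,dy\le A(t)\,r^{1/3}\qquad\text{for all }x\text{ and }0<r\le1.
\end{equation}
\end{lemma}

\begin{proof}
With $m:=\rho u+nw$, we have $\partial_t\sigma+\dv m=0$ and $\partial_tm+\dv\mathbb{S}=0$, where
\[
\mathbb{S}:=\rho u\otimes u+nw\otimes w+\Theta+P(\rho)I-\mu\nabla u-(\mu+\lambda)\dv u\,I.
\]
Let $0\le\chi\in C_c^\infty(B_{1/4})$ be radial, with $\chi=1$ on $B_{1/8}$. Let $a_\delta$ be the periodization of $\chi(x)(|x|^2+\delta^2)^{1/2}$, $0<\delta<1$. Uniformly in $\delta$, we have $|\nabla a_\delta|\lesssim1$ and $\nabla^2a_\delta=U_\delta+O(1)$, where
\[
U_\delta:=\chi\nabla^2(|x|^2+\delta^2)^{1/2}\ge0,\qquad|U_\delta|\lesssim\chi|x|^{-1},\qquad\tr U_\delta\ge\chi(|x|^2+\delta^2)^{-1/2}.
\]
The functional $M(t):=\iint m(x)\cdot\nabla a_\delta(x-y)\sigma(y)\,dx\,dy$ is bounded by \eqref{H1}, and
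\[
M'(t)=\iint\nabla^2a_\delta(x-y):\big(\mathbb{S}(x)\sigma(y)-m(x)\otimes m(y)\big)\,dx\,dy.
\]
The $O(1)$ part of $\nabla^2a_\delta$ contributes $O(1+\|\nabla u\|_{L^2})$. Consider the part $U_\delta$, and write $(\sigma_1,v_1)=(\rho,u)$, $(\sigma_2,v_2)=(n,w)$. Since $U_\delta$ is even, the convective terms and $-m\otimes m$ add up to
\[
\frac12\sum_{i,k=1}^2\iint\sigma_i(x)\sigma_k(y)\,U_\delta(x-y):\big(v_i(x)-v_k(y)\big)^{\otimes2}\,dx\,dy\ge0.
\]
The term containing $P$ is nonnegative. The viscous term is at most $C\|\nabla u\|_{L^2}\|(\chi|x|^{-1})*\sigma\|_{L^2}$, and
\[
\|(\chi|x|^{-1})*\sigma\|_{L^2}^2\lesssim\iint\sigma(x)\sigma(y)\log\frac2{\operatorname{dist}(x,y)}\,dx\,dy\lesssim1
\]
by \eqref{H1} and the inequality $ab\le a\log(1+a)+e^b$. We integrate in time, use \eqref{H3} for the term containing $\Theta$, and let $\delta\to0$. This gives
\[
\iint_{Q_T}\vartheta nV\lesssim1,\qquad V(t,x):=\int_{B_{1/8}(x)}\frac{n(t,y)}{|x-y|}\,dy.
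\]
By \eqref{H3} and the Cauchy-Schwarz inequality, $A_0(t):=\int nV^{1/2}dx$ is bounded in $L^1(0,T)$. If $B$ is a ball of radius $r\le\frac1{16}$, then $V\ge\frac1{2r}\int_Bn$ on $B$. Hence $(\int_Bn)^{3/2}\le(2r)^{1/2}A_0(t)$. Since $\int_B\rho\lesssim r$ and the masses are bounded, \eqref{morrey} holds with $A=C(1+A_0^{2/3})$.
\end{proof}

Let $|k(x)|\lesssim(1+|x|)^{-3}$ and $k_r:=r^{-2}k(\cdot/r)$, $0<r\le1$. Covering $\R^2$ by squares of side $r$, we get from \eqref{morrey} that $\||k_r|*\sigma\|_{L^\infty}\lesssim Ar^{-5/3}$. The Cauchy-Schwarz inequality and \eqref{H1} then give
\begin{equation}\label{Bnorm}
\|k_r*g\|_{L^2}\lesssim A^{1/2}r^{-5/6},\qquad\|g\|_{\mathcal{B}}\lesssim A^{1/2},\qquad\text{for }g\in\{\rho,\ n,\ \rho u,\ nw\}.
\end{equation}
Here $\mathcal{B}=B^{-5/6}_{2,\infty}(\T)$, see \eqref{Bdef}.

\subsection{The averaged variables}

We fix two length scales
\begin{equation}\label{scales}
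\ell:=\e^{0.52}\ \ll\ L:=\e^{0.51}\ \ll\ \sqrt\e.
\end{equation}
Let $\eta(x):=c_0\exp(-\sqrt{1+|x|^2})$, with $\int_{\R^2}\eta=1$, so that $|\nabla\eta|\le\eta$. We write $\eta_\ell:=\ell^{-2}\eta(\cdot/\ell)$, and $g_\ell:=\eta_\ell*g$ for any periodic function or measure $g$. Define
\[
N:=n_\ell,\qquad J:=(nw)_\ell,\qquad W:=J/N.
\]
For fixed $\e$, these functions are smooth in $x$ and absolutely continuous in $t$, and $N$ is bounded away from zero. Moreover,
\begin{equation}\label{Nbound}
|\nabla N|\le N/\ell,\qquad\|N\|_{L^\infty}\lesssim A\ell^{-5/3}.
\end{equation}

Let $u^r(x)$ be the mean of $u$ over $B_r(x)$. The errors will be measured by
\begin{gather*}
K:=\big((n|w|^2)_\ell\big)^{1/2},\qquad D:=\big((n|w-u|^2)_\ell\big)^{1/2},\qquad h(t):=A^{1/2}\|u\|_{H^1},\\
\Gamma(x):=|\log\e|\,\|\nabla u\|_{L^2(B_{2L}(x))}+|u(x)-u^L(x)|.
\end{gather*}
We have $\|\Gamma\|_{L^2}\lesssim|\log\e|L\|\nabla u\|_{L^2}$ and $\|\Gamma\|_{L^4}\lesssim|\log\e|L^{1/2}\|\nabla u\|_{L^2}$ by the Poincar\'e and Ladyzhenskaya inequalities. Together with \eqref{H1}--\eqref{H2} and Young's inequality, this gives
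\begin{equation}\label{sizes}
\begin{gathered}
\|h\|_{L^{6/5}(0,T)}\lesssim1,\qquad\|K\|_{L^\infty_T(L^a)}\lesssim\ell^{-(1-2/a)}\quad(2\le a\le\infty),\\
\|D\|_{L^2(Q_T)}\lesssim\e^{0.5},\qquad\|\Gamma\|_{L^2}\lesssim\e^{0.505}\|\nabla u\|_{L^2},\qquad\|D\|_{L^2_T(L^4)}+\|\Gamma\|_{L^2_T(L^4)}\lesssim\e^{0.24}.
\end{gathered}
\end{equation}

The next lemma uses the two-dimensional setting in an essential way.

\begin{lemma}\label{lem:osc}
For a.e. $(t,x)$,
\begin{equation}\label{osc}
\Big(\int_{\R^2}\eta_\ell(x-y)\,n(y)|u(y)-u(x)|^2dy\Big)^{1/2}\lesssim N^{1/2}(x)\Gamma(x)+\e^2h.
\end{equation}
\end{lemma}

\begin{proof}
The Poincar\'e inequality in the plane gives $|u^r(y)-u^{r/2}(y)|\lesssim\|\nabla u\|_{L^2(B_r(y))}$. By Fubini's theorem and \eqref{morrey}, we obtain $\|\sqrt n(u^r-u^{r/2})\|_{L^2}\lesssim r^{1/6}h$. Summing over dyadic radii,
\[
\|\sqrt n(u-u^r)\|_{L^2}\lesssim r^{1/6}h\quad(0<r\le1),\qquad\|\sqrt nu\|_{L^2}\lesssim h.
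\]
Since $N^{1/2}|u-u^L|\le N^{1/2}\Gamma$, it suffices to prove \eqref{osc} with $u^L(x)$ in place of $u(x)$.

Take $r=\e^{20}$. If $|x-y|\le L$, a chain of $O(|\log\e|)$ balls inside $B_{2L}(x)$ shows that $|u^r(y)-u^L(x)|\lesssim\Gamma(x)$. Also $(n|u-u^r|^2)_\ell\lesssim\ell^{-2}r^{1/3}h^2\le\e^4h^2$. This bounds the integral over $|x-y|\le L$. For the remaining part, the periodization of $\eta_\ell\mathbf{1}_{\{|z|>L\}}$ is uniformly $O(\e^{10})$, because $L/\ell=\e^{-0.01}$. As $|u^L|\lesssim L^{-1}\|u\|_{L^2}$, that part of the integral is $O(\e^{10}L^{-2}h^2)$.
\end{proof}

We introduce the remainders
\[
Q:=J-Nu,\qquad E:=(nw\otimes w+\Theta)_\ell-NI-J\otimes u,\qquad\Sigma:=(nw\otimes w+\Theta)_\ell-NI-NW\otimes W.
\]

\begin{lemma}\label{lem:rem}
Let $\Xi:=D+N^{1/2}\Gamma+\e^2h$ and $Y:=|\Theta-nI|_\ell+K\Xi$. Then
\begin{gather}
|\e F_\ell|\le N^{1/2}D,\qquad|Q-\e F_\ell|\lesssim N\Gamma+\e^2N^{1/2}h,\label{Qb}\\
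|E|+|\Sigma|+\ell|\nabla\Sigma|+\ell^2N|\nabla W|^2\lesssim Y,\qquad N^{1/2}\big(|W|+\ell|\nabla W|\big)\lesssim K,\label{Yb}\\
\|Q\|_{L^1(Q_T)}\lesssim\e^{0.07},\qquad\|Y\|_{L^1_T(L^a)}\lesssim\ell^{-2(1-1/a)}\e^{0.07}\quad(1\le a\le2).\label{small}
\end{gather}
\end{lemma}

\begin{proof}
Fix $(t,x)$ and let $d\mathfrak{n}(y):=\eta_\ell(x-y)n(y)\,dy$, a measure of mass $N(x)$. We have
\[
\e F_\ell=\int(w-u)\,d\mathfrak{n},\qquad Q-\e F_\ell=\int(u-u(x))\,d\mathfrak{n},\qquad E=(\Theta-nI)_\ell+\int w\otimes(w-u(x))\,d\mathfrak{n}.
\]
By Lemma \ref{lem:osc}, $\int|w-u(x)|^2d\mathfrak{n}\lesssim\Xi^2$. The Cauchy-Schwarz inequality gives \eqref{Qb} and the bounds for $E$ and $W$.

The variance $Z:=\int|w-W(x)|^2d\mathfrak{n}$ is the minimum of $\int|w-c|^2d\mathfrak{n}$ over $c\in\R^2$. Hence $Z\le K^2$ and $Z\lesssim\Xi^2$, so $Z\lesssim K\Xi$. Next,
\[
\Sigma=(\Theta-nI)_\ell+\int(w-W(x))^{\otimes2}d\mathfrak{n},\qquad N\partial_iW=\int\partial_i\eta_\ell(x-y)\,n(y)(w(y)-W(x))\,dy.
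\]
When $\Sigma$ is differentiated, the terms containing $\nabla W$ vanish, because $\int(w-W(x))\,d\mathfrak{n}=0$. Since $|\nabla\eta_\ell|\le\eta_\ell/\ell$, we get $|\Sigma|+\ell|\nabla\Sigma|\lesssim|\Theta-nI|_\ell+Z$ and $\ell^2N|\nabla W|^2\lesssim Z$. This proves \eqref{Yb}.

Finally, \eqref{Nbound} and \eqref{sizes} give $\|N^{1/2}\Gamma\|_{L^2}\lesssim\ell^{-5/6}\e^{0.505}h\le\e^{0.07}h$. Thus $\|\Xi\|_{L^1_T(L^2)}\lesssim\e^{0.07}$. As $|Q|\lesssim N^{1/2}\Xi$, the estimates \eqref{small} follow from H\"older's inequality, \eqref{sizes} and \eqref{H2}.
\end{proof}

\section{Renormalization and the effective viscous flux}\label{sec3}

Let $\mathcal{C}$ be the class of smooth functions $\beta$ on $[0,\infty)$ that vanish near $0$ and for which $\beta''$ has compact support. For $\beta\in\mathcal{C}$ we put
\[
q(z):=z\beta'(z)-\beta(z),\qquad\text{so that}\qquad q'=z\beta'',\qquad|q|+|zq'|\lesssim\min\{1,z\}.
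\]
The function $q$ is a bounded element of $\mathcal{C}$, and $\beta$ is the sum of a linear and a bounded function. By Lemma \ref{lem:A2},
\begin{equation}\label{rhoren}
\partial_t\beta(\rho)+\dv(\beta(\rho)u)+q(\rho)\dv u=0.
\end{equation}

\subsection{Low-frequency analysis of the particle density}

Since $\partial_tN+\dv(Nu)=-\dv Q$, we have
\begin{equation}\label{Nren}
\partial_t\beta(N)+\dv(\beta(N)u)+q(N)\dv u=-\dv\big(\beta'(N)Q\big)+\beta''(N)\nabla N\cdot Q.
\end{equation}
The last term is in general not small. We show that it behaves as if $Q=-\e\nabla N$.

\begin{lemma}\label{lem:renorm}
Let $\beta\in\mathcal{C}$. Then $\beta''(N)\nabla N\cdot Q$ is bounded in $L^1(Q_T)$, and for every $\zeta\in C^\infty([0,T]\times\T)$,
\begin{equation}\label{diff}
\lim_{\e\to0}\iint_{Q_T}\zeta\,\beta''(N)\big(\nabla N\cdot Q+\e|\nabla N|^2\big)=0.
\end{equation}
\end{lemma}

\begin{proof}
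We first prove \eqref{diff} with $\e F_\ell$ in place of $Q$. Let $\dot W:=\partial_tW+W\cdot\nabla W$. Averaging the particle equations in \eqref{sys} gives
\begin{equation}\label{Weq}
\partial_tN+\dv(NW)=0,\qquad N\dot W+\nabla N+\dv\Sigma=-F_\ell.
\end{equation}
Consequently, with $q=q(N)$,
\[
\beta''(N)\big(\nabla N\cdot\e F_\ell+\e|\nabla N|^2\big)=-\e\beta''(N)\nabla N\cdot\dv\Sigma-\e\nabla q\cdot\dot W.
\]
By \eqref{Nbound} and \eqref{Yb}, the first term on the right is $O(\e\ell^{-2}Y)$. By \eqref{small},
\begin{equation}\label{gain}
\e\ell^{-2}\|Y\|_{L^1(Q_T)}\lesssim\e^{0.03}.
\end{equation}
For the second term we use the identities
\[
\dv\dot W=(\partial_t+W\cdot\nabla)\dv W+\tr\big((\nabla W)^2\big),\qquad(\partial_t+W\cdot\nabla)q=-Nq'(N)\dv W.
\]
They yield
\begin{equation}\label{BDid}
\nabla q\cdot\dot W=\dv\big(q\dot W-qW\dv W\big)-\partial_t(q\dv W)-(Nq'-q)(\dv W)^2-q\tr\big((\nabla W)^2\big).
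\end{equation}
After multiplication by $\e$, the last two terms are $O(\e N|\nabla W|^2)=O(\e\ell^{-2}Y)$, and \eqref{gain} applies. By \eqref{Qb}, \eqref{Yb} and \eqref{Weq}, the quantities under the derivatives satisfy
\[
\e|q\dot W|\lesssim N^{1/2}D+\frac\e\ell(N+Y),\qquad\e|qW\dv W|\lesssim\frac\e\ell K^2,\qquad\e|q\dv W|\lesssim\frac\e\ell N^{1/2}K.
\]
All three tend to zero in $L^1(Q_T)$. The last one is continuous in time and tends to zero in $C([0,T];L^1)$, which takes care of the boundary terms at $t=0$ and $t=T$. Integrating \eqref{BDid} against $\e\zeta$, we obtain \eqref{diff} with $\e F_\ell$ in place of $Q$.

Now take $\zeta=1$ and $\beta$ convex. By \eqref{Qb} and \eqref{sizes},
\[
\e\iint\beta''(N)|\nabla N|^2\lesssim\sqrt\e\Big(\iint\beta''(N)|\nabla N|^2\Big)^{1/2}+o(1).
\]
Hence $\|\mathbf{1}_{\{1/c\le N\le c\}}\nabla N\|_{L^2(Q_T)}\le C_c\,\e^{-1/2}$ for every $c>1$. For a general $\beta\in\mathcal{C}$, it follows from \eqref{Nbound}--\eqref{sizes} and \eqref{Qb} that
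\[
\iint|\beta''(N)\nabla N\cdot\e F_\ell|\lesssim1,\qquad\iint|\beta''(N)\nabla N\cdot(Q-\e F_\ell)|\lesssim\e^{-0.5}\e^{0.505}+\e^2\ell^{-1}\to0.
\]
This proves both assertions.
\end{proof}

\subsection{High-frequency analysis of the effective viscous flux}

Define the momentum, the pressure and the effective viscous flux of the mixture by
\[
\m:=\rho u+J,\qquad p:=P(\rho)+N,\qquad G:=p-\nu\dv u.
\]
We add the averaged momentum equation of the particles to the unaveraged one of the fluid:
\begin{equation}\label{mom}
\partial_t\m+\dv(\m\otimes u)+\nabla p-\mathcal{A}u=-\dv E+F-F_\ell.
\end{equation}
Fix the exponents $s:=\frac{101}{100}$ and $s_*:=\frac{202}{99}$, so that $\frac1s=\frac12+\frac1{s_*}$. Let $\Hk=\mathrm{Id}-S_k$, $k\ge0$, be the high-frequency cut-offs of Section \ref{app}, and set $\psi_k:=\Hk\Delta^{-1}\dv\m$.

\begin{lemma}\label{lem:psi}
We have
\begin{equation}\label{psi}
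(\partial_t+u\cdot\nabla)\psi_k+\Hk G=C_k+e_k,
\end{equation}
where, uniformly in $k$ and $\e$,
\begin{equation}\label{psib}
\|\psi_k\|_{L^3_T(L^{s_*})}+\|C_k\|_{L^{6/5}_T(L^s)}\lesssim2^{-k/7},\qquad\|e_k\|_{L^1_T(L^s)}\lesssim\e^{0.009},\qquad\|\nabla\psi_k\|_{L^6_T(L^{4/3})}\lesssim\e^{-0.22}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal{R}_{il}:=\Delta^{-1}\partial_i\partial_l$. Applying $\Hk\Delta^{-1}\dv$ to \eqref{mom} gives \eqref{psi} with
\[
C_k=\sum_{i,l}[u_l,\Hk\mathcal{R}_{il}]\m_i,\qquad e_k=\Hk\Big(\Delta^{-1}\dv(F-F_\ell)-\sum_{i,l}\mathcal{R}_{il}E_{il}\Big).
\]
By \eqref{Bnorm}, $\|\m\|_{\mathcal{B}}\lesssim A^{1/2}$. The bounds for $\psi_k$ and $C_k$ follow from Lemma \ref{lem:A1}.

By \eqref{Yb} and \eqref{small}, $\|E\|_{L^1_T(L^s)}\lesssim\e^{0.05}$. The kernel $\mathcal{K}$ of $\nabla\Delta^{-1}$ satisfies $|\mathcal{K}|\lesssim|x|^{-1}$ and $|\nabla\mathcal{K}|\lesssim|x|^{-2}$, so $\|\mathcal{K}(\cdot-y)-\mathcal{K}\|_{L^s}\lesssim|y|^{2/s-1}$. Since $\|F\|_{L^2_T(L^1)}\lesssim\e^{-1/2}$ by \eqref{H2}, we get
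\[
\|\Delta^{-1}\dv(F-F_\ell)\|_{L^1_T(L^s)}\lesssim\ell^{99/101}\e^{-1/2}\le\e^{0.009}.
\]
This is where $\ell\ll\sqrt\e$ is needed. Lastly, $\|\rho u\|_{L^{4/3}}\lesssim1$ because $\gamma\ge2$, and \eqref{Bnorm} gives
\[
\|J\|_{L^{4/3}}\le\|J\|_{L^1}^{1/2}\|J\|_{L^2}^{1/2}\lesssim A^{1/4}\ell^{-5/12}\le A^{1/4}\e^{-0.22}.\qedhere
\]
\end{proof}

For fixed $\e$, Lemma \ref{lem:psi} shows that $\partial_t\psi_k\in L^1(Q_T)$ and $\nabla\psi_k\in L^6_T(L^{4/3})$. In the next two lemmas we use $\psi_k$, or a truncation of it, as a test function in equations for bounded quantities whose fluxes belong to $L^{6/5}_T(L^4)$. This is justified by mollifying the test function.

\begin{lemma}\label{lem:equi}
The families $p$ and $G$ are equi-integrable in $Q_T$.
\end{lemma}

\begin{proof}
Let $\theta:=\frac2{101}$ and $b(z):=\big(1+\frac{Mz}{M+z}\big)^\theta$, $M\ge1$. Then $0\le zb'\le b\le(1+z)^\theta$. In particular $b=b(\rho)$ is bounded in $L^\infty_T(L^{101})$, uniformly in $M$ and $\e$. Note that $101$ is the conjugate exponent of $s$. Let $0\le\zeta\in C_c^\infty(0,T)$. Multiplying \eqref{psi} with $k=0$ by $\zeta b$ and using Lemma \ref{lem:A2}, we find
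\[
\iint\zeta b\Big(G-\int_{\T}p\Big)=\iint\psi_0\big(\zeta'b+\zeta(b-\rho b')\dv u\big)+\iint\zeta b\,(C_0+e_0).
\]
The right-hand side is bounded by \eqref{psib}. As $bN\ge0$, letting $M\to\infty$ gives $\iint\zeta P(\rho)(1+\rho)^\theta\le C_\zeta$. Since $P(\rho)$ is bounded in $L^\infty_T(L^1)$, it is equi-integrable in all of $Q_T$. Finally, $N\log(2+N)$ is bounded in $L^\infty_T(L^1)$ by Jensen's inequality, and $\dv u$ is bounded in $L^2(Q_T)$.
\end{proof}

\begin{lemma}\label{lem:flux}
Let $\varphi\in\mathcal{C}$ be bounded, and let $b=\varphi(\rho)$ or $b=\varphi(N)$. If $b\wto\bar b$ weakly-$*$ in $L^\infty(Q_T)$ and $G\wto\bar G$ in $L^1(Q_T)$ as $\e\to0$, then $bG\wto\bar b\,\bar G$ in $L^1(Q_T)$.
\end{lemma}

\begin{proof}
By \eqref{rhoren}, \eqref{Nren} and Lemma \ref{lem:renorm},
\begin{equation}\label{beq}
\partial_tb+\dv(bu)=g+\dv\mathfrak{q},\qquad\|g\|_{L^1(Q_T)}\lesssim1,
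\end{equation}
where $\mathfrak{q}=0$ or $\mathfrak{q}=-\varphi'(N)Q$. Since $\varphi'$ has compact support, \eqref{Qb} gives $|\mathfrak{q}|\lesssim D+\Gamma+\e^2h$. By \eqref{sizes} and \eqref{psib},
\begin{equation}\label{qsmall}
\|\mathfrak{q}\|_{L^{6/5}_T(L^4)}\lesssim\e^{0.24},\qquad\iint|\mathfrak{q}||\nabla\psi_k|\lesssim\e^{0.02}.
\end{equation}
As $bG$ is equi-integrable, it suffices to test against $\zeta\in C_c^\infty(Q_T)$. We split $G=S_kG+\Hk G$.

By \eqref{beq}, each Fourier coefficient of $\zeta b$ is bounded in $W^{1,1}(0,T)$. Therefore $S_k(\zeta b)\to S_k(\zeta\bar b)$ in measure as $\e\to0$, with a uniform bound in $L^\infty$. Since $G$ is equi-integrable,
\[
\lim_{k\to\infty}\lim_{\e\to0}\iint\zeta b\,S_kG=\lim_{k\to\infty}\iint S_k(\zeta\bar b)\,\bar G=\iint\zeta\bar b\,\bar G.
\]

It remains to show that the high frequencies do not contribute. Let $\Phi(z):=\delta\tanh(z/\delta)$ with $\delta>0$. Then $|\Phi|\le\delta$ and $0\le1-\Phi'(z)\le\min\{1,|z|/\delta\}$. We multiply \eqref{psi} by $\zeta b\,\Phi'(\psi_k)$ and use \eqref{beq}:
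\begin{align*}
\iint\zeta b\,\Phi'(\psi_k)\Hk G={}&\iint\zeta b\,\Phi'(\psi_k)(C_k+e_k)+\iint\Phi(\psi_k)\big(b(\partial_t+u\cdot\nabla)\zeta+\zeta g\big)\\
&-\iint\mathfrak{q}\cdot\nabla\big(\zeta\Phi(\psi_k)\big).
\end{align*}
By \eqref{psib} and \eqref{qsmall}, the modulus of the right-hand side is at most $C(2^{-k/7}+\delta)+o(1)$ as $\e\to0$.

Next, write $G=G_1+G_2$ with $|G_1|\le M_\delta$ and $\|G_2\|_{L^1(Q_T)}\le\delta$, where $M_\delta$ does not depend on $\e$. The operators $\Hk$ are uniformly bounded on $L^1$ and on $L^\infty$, so
\[
\iint\big(1-\Phi'(\psi_k)\big)|\Hk G|\lesssim M_\delta\delta^{-1}2^{-k/7}+\delta.
\]
Hence $\limsup_{k\to\infty}\limsup_{\e\to0}|\iint\zeta b\,\Hk G|\lesssim\delta$. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

\section{The large-friction limit}\label{sec4}

\subsection{Weak limits}

We restore the superscript $\e$; the symbols $\rho,n,u$ now denote limits. By \eqref{H1} and the continuity equations, we may pass to a subsequence such that
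\[
\rho^\e\to\rho\ \text{in }C([0,T];L^\gamma_{\rm weak}),\qquad n^\e\to n\ \text{in }C([0,T];L^1_{\rm weak}),\qquad u^\e\wto u\ \text{in }L^2_T(H^1).
\]
Then $N^\e\wto n$ in $L^1(Q_T)$, and $n\log(2+n)\in L^\infty_T(L^1)$. We may also assume that $(\rho^\e,N^\e)$ generates a Young measure $\mathcal{Y}_{t,x}$ on $[0,\infty)^2$. We write $\langle g\rangle:=\int g(z_1,z_2)\,d\mathcal{Y}_{t,x}$, and from now on
\[
p(z_1,z_2):=P(z_1)+z_2,\qquad\Cov(p,g):=\langle pg\rangle-\langle p\rangle\langle g\rangle.
\]
By Lemma \ref{lem:equi}, $\langle z_1\rangle=\rho$, $\langle z_2\rangle=n$, and $G^\e\wto\langle p\rangle-\nu\dv u$ in $L^1(Q_T)$.

\begin{lemma}\label{lem:weak}
The limit solves \eqref{DF} with data $(\rho_0,n_0,m_0)$, with $\langle p\rangle$ in place of $P(\rho)+n$. Let $\beta\in\mathcal{C}$ be convex, and let $(z,z_0)$ stand for $(z_1,\rho_0)$ or $(z_2,n_0)$. Then
\begin{equation}\label{liminq}
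\partial_t\langle\beta(z)\rangle+\dv\big(\langle\beta(z)\rangle u\big)\le-\langle q(z)\rangle\dv u-\frac1\nu\Cov(p,q(z))
\end{equation}
in the sense of distributions on $[0,T)\times\T$, with initial datum $\beta(z_0)$.
\end{lemma}

\begin{proof}
Let $g^\e$ be one of $\rho^\e$, $N^\e$, $\beta(\rho^\e)$, $\beta(N^\e)$, $\m^\e$. By \eqref{Bnorm}, $g^\e$ is bounded in $L^3_T(\mathcal{B})$; recall that $\beta$ is linear up to a bounded function. Moreover, $\partial_tg^\e$ is bounded in $L^1_T(H^{-3})$. This follows from \eqref{H1}, \eqref{small}, \eqref{rhoren}, \eqref{Nren}, \eqref{mom} and Lemma \ref{lem:renorm}, together with
\[
\|F^\e-F^\e_\ell\|_{L^2_T(H^{-3})}\lesssim\ell\,\e^{-1/2}\to0.
\]
Since $\mathcal{B}$ is compactly embedded in $H^{-1}$, the Aubin-Lions-Simon lemma \cite{Simon} shows that $g^\e$ is relatively compact in $L^2_T(H^{-1})$. If $g$ is its limit, then for every $\zeta\in C^\infty([0,T]\times\T)$,
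\begin{equation}\label{prod}
\iint\zeta g^\e u^\e\to\int_0^T(g,\zeta u)_{H^{-1},H^1}\,dt.
\end{equation}
By \eqref{TM}, $\|\sqrt{\rho+n}\,\phi\|_{L^2}\lesssim\|\phi\|_{H^1}$. So the pairing in \eqref{prod} is the ordinary integral whenever $g$ is bounded by $C(1+\rho+n)(1+|u|)$, by density of smooth functions in $H^1$.

We deduce that $\rho^\e u^\e\to\rho u$ and $N^\e u^\e\to nu$ in distributions. As $Q^\e\to0$ in $L^1$, also $J^\e\to nu$, $n^\e w^\e\to nu$ and $\m^\e\to(\rho+n)u$. A second application of \eqref{prod} gives $\m^\e\otimes u^\e\to(\rho+n)u\otimes u$. We can now pass to the limit in the continuity equations and in \eqref{mom}, whose right-hand side tends to zero.

For \eqref{liminq}, we test \eqref{rhoren} and \eqref{Nren} with $0\le\zeta\in C_c^\infty([0,T)\times\T)$. The initial values converge strongly by \eqref{data}. The term containing $\beta'(N^\e)Q^\e$ tends to zero by \eqref{small}. The last term of \eqref{Nren} has a nonpositive upper limit, by \eqref{diff} and $\beta''\ge0$. Finally, we write $\nu\dv u^\e=p(\rho^\e,N^\e)-G^\e$ and apply Lemma \ref{lem:flux} with $\varphi=q$. It shows that the weak limit of $q(\rho^\e)\dv u^\e$, respectively $q(N^\e)\dv u^\e$, equals
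\[
\frac1\nu\Big(\langle pq(z)\rangle-\langle q(z)\rangle\big(\langle p\rangle-\nu\dv u\big)\Big)=\langle q(z)\rangle\dv u+\frac1\nu\Cov(p,q(z)).\qedhere
\]
\end{proof}

\subsection{Strong convergence of the fluid density}

The products in \eqref{liminq} need not be integrable in $Q_T$ when $q$ is unbounded. We therefore work along trajectories. Fix Borel representatives of all functions. The density $\rho$ solves the continuity equation and $\rho|u|^2\in L^1(Q_T)$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a finite measure $\pi$ on $C([0,T];\T)$ with two properties:
\begin{itemize}
\item $\pi$ is concentrated on absolutely continuous curves with $\dot X_t=u(t,X_t)$;
\item for each $t$, the image of $\pi$ under $X\mapsto X_t$ is $\rho(t,x)\,dx$.
\end{itemize}
Put $\alpha(t):=(\dv u)(t,X_t)$. Since $\rho\in L^2(Q_T)$, we have $\alpha\in L^1(0,T)$ for $\pi$-a.e. $X$.

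\begin{lemma}\label{lem:path}
For $\pi$-a.e. $X$ and a.e. $t$,
\begin{equation}\label{expo}
(\rho,n)(t,X_t)=(\rho_0,n_0)(X_0)\exp\Big(-\int_0^t\alpha\,d\tau\Big).
\end{equation}
If $g\in L^1(Q_T)$, then $g(\cdot,X_\cdot)\in L^1(0,T)$ for $\pi$-a.e. $X$. If in addition $y\in L^\infty(Q_T)$ satisfies $\partial_ty+\dv(yu)\le g$ with initial datum $y_0\in L^\infty$, then for $\pi$-a.e. $X$ and a.e. $t$,
\begin{equation}\label{pathinq}
y(t,X_t)\le y_0(X_0)+\int_0^t(g-y\dv u)(\tau,X_\tau)\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
For a Borel set $\mathcal{O}$ of curves, let $\varrho(t,x)\,dx$ be the image of $\pi|_{\mathcal{O}}$ under $X\mapsto X_t$. Then $0\le\varrho\le\rho$, and $\varrho$ solves the continuity equation. Its mollification $\varrho^{(\delta)}$ in $x$ satisfies
\[
\partial_t\varrho^{(\delta)}+\dv(\varrho^{(\delta)}u)\to0\quad\text{in }L^1(Q_T)
\]
by \eqref{DL}. Assume that $g\in L^2(Q_T)$ or that $\varrho\in L^\infty(Q_T)$. We test the inequality for $y$ with $\zeta(t)\varrho^{(\delta)}$, where $0\le\zeta\in C_c^1([0,T))$, and let $\delta\to0$. The result is
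\begin{equation}\label{dual}
\int_{\mathcal{O}}\Big(\zeta(0)y_0(X_0)+\int_0^T\big(\zeta'y+\zeta(g-y\dv u)\big)(t,X_t)\,dt\Big)d\pi(X)\ge0.
\end{equation}
If $g\in L^2(Q_T)$, the set $\mathcal{O}$ is arbitrary. Letting $\zeta$ run through a countable dense set, we obtain \eqref{pathinq} in this case.

Let $z$ be $\rho$ or $n$. By Lemma \ref{lem:A2}, $y=z/(1+z)$ solves $\partial_ty+\dv(yu)=y^2\dv u$. Applying \eqref{pathinq} to $\pm y$, we see that $\dot y=-\alpha y(1-y)$ along $\pi$-a.e. curve. Solving this equation gives \eqref{expo}.

The sets $\mathcal{O}_k:=\{X:\rho_0(X_0)\exp\int_0^T|\alpha|\,dt\le k\}$ exhaust $\pi$-almost all curves. If $\mathcal{O}\subset\mathcal{O}_k$, then \eqref{expo} shows that $\varrho\le\rho\mathbf{1}_{\{\rho\le k\}}\le k$. Hence every $g\in L^1(Q_T)$ is integrable along a.e. curve of $\mathcal{O}_k$, and \eqref{dual} holds for all such $\mathcal{O}$. This proves \eqref{pathinq} in general.
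\end{proof}

\begin{lemma}\label{lem:dirac}
$\mathcal{Y}_{t,x}$ is a Dirac mass for a.e. $(t,x)$ with $\rho(t,x)>0$.
\end{lemma}

\begin{proof}
Let $\beta\in\mathcal{C}$ be convex, and choose $c$ such that $\beta(z)-cz$ is bounded. We apply \eqref{pathinq} to $y=\langle\beta(z)-cz\rangle$, using \eqref{liminq}, and we treat $c\langle z\rangle$ by \eqref{expo}. Along $\pi$-a.e. curve and for a.e. $t$, this gives
\begin{equation}\label{ODE}
\langle\beta(z)\rangle(t)\le\beta(z_0)-\int_0^t\Big(\alpha\langle\beta(z)+q(z)\rangle+\frac1\nu\Cov(p,q(z))\Big)d\tau.
\end{equation}
Here the brackets are evaluated at $(\tau,X_\tau)$, and $z_0$ at $X_0$. By \eqref{expo}, the inequality remains true if a linear function is added to $\beta$. Only countably many $\beta$ will be used. We fix a curve along which \eqref{expo} and all these inequalities hold, and along which $\alpha$ and $\langle p\rangle$ are integrable.

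Choose an increasing sequence $\chi_k\in C_c^\infty((0,2k))$ with $0\le\chi_k\le1$ and $\chi_k=1$ on $[1/k,k]$. For a continuous increasing function $g$ on $[0,\infty)$, smooth on $(0,\infty)$ and with $g(0)=0$, define
\[
q_k(z):=\int_0^z\chi_k\,g'\,ds,\qquad\beta_k(z):=z\int_0^z\frac{q_k(s)}{s^2}\,ds.
\]
Then $\beta_k\in\mathcal{C}$ is convex, $z\beta_k'-\beta_k=q_k$, and $0\le q_k\uparrow g$.

\emph{Step 1: Moments.} Take $g(z)=z^{2\gamma}$. We have $q_k(z)\le\min\{z,2k\}^{2\gamma}$ and
\[
\beta_k(z)\ge q_k(z/2)\ge\min\{z/2,k\}^{2\gamma}-1.
\]
Hence $q_k\le C(1+\beta_k)$, with $C$ independent of $k$. Also $-\Cov(p,q_k)\le\langle p\rangle\langle q_k\rangle$. So \eqref{ODE} gives
\[
\langle\beta_k(z)\rangle(t)\le z_0^{2\gamma}+C\int_0^t\big(|\alpha|+\langle p\rangle\big)\big(1+\langle\beta_k(z)\rangle\big)d\tau.
\]
For fixed $k$, the left-hand side is essentially bounded in $t$ by \eqref{expo}. We apply Gr\"onwall's inequality and let $k\to\infty$. Since $\beta_k\uparrow z^{2\gamma}/(2\gamma-1)$, we conclude that
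\begin{equation}\label{moments}
\langle z_1^{2\gamma}+z_2^{2\gamma}\rangle\in L^\infty(0,T)\quad\text{along the curve}.
\end{equation}

\emph{Step 2: The free energy.} Take $g=P$ for the variable $z_1$, and $g(z)=z$ for the variable $z_2$. The functions
\[
\beta_k(z)-\beta_k(1)z=z\int_1^zq_k(s)s^{-2}ds
\]
converge to $H(z)$ and $z\log z$ respectively, and they are dominated by the moduli of these limits. By \eqref{moments}, we may let $k\to\infty$ in \eqref{ODE}. We add the two resulting inequalities. The two covariances add up to $\Cov(p,p)\ge0$. With $\mathfrak{e}(z_1,z_2):=H(z_1)+z_2\log z_2$, we arrive at
\[
\langle\mathfrak{e}\rangle(t)\le\mathfrak{e}(\rho_0,n_0)-\int_0^t\alpha\langle\mathfrak{e}+p\rangle\,d\tau.
\]
On the other hand, \eqref{expo} and $zH'-H=P$ give
\[
\mathfrak{e}(\rho,n)(t)=\mathfrak{e}(\rho_0,n_0)-\int_0^t\alpha\,(\mathfrak{e}+p)(\rho,n)\,d\tau.
\]
Let $d(t):=\langle\mathfrak{e}\rangle-\mathfrak{e}(\rho,n)$. It is nonnegative by Jensen's inequality, and essentially bounded by \eqref{moments}. Since $H''=P'/z$, the functions $CH\pm P$ are convex by \eqref{P}. Therefore
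\[
|\langle p\rangle-p(\rho,n)|=|\langle P(z_1)\rangle-P(\rho)|\le C\big(\langle H(z_1)\rangle-H(\rho)\big)\le Cd.
\]
Subtracting the two relations above, we get $d(t)\le C\int_0^t|\alpha|\,d(\tau)\,d\tau$, so $d=0$ a.e. As $\mathfrak{e}$ is strictly convex, $\mathcal{Y}_{t,X_t}$ is a Dirac mass for a.e. $t$. This holds for $\pi$-a.e. curve, and the lemma follows from Fubini's theorem.
\end{proof}

\noindent\underline{\textbf{Proof of Proposition \ref{prop}:}} On $\{\rho>0\}$, the first marginal of $\mathcal{Y}_{t,x}$ is a Dirac mass by Lemma \ref{lem:dirac}. On $\{\rho=0\}$ it is $\delta_0$, because $z_1\ge0$ and $\langle z_1\rangle=0$. Hence $\rho^\e\to\rho$ in measure, and in $L^\gamma(Q_T)$ by Lemma \ref{lem:equi}. Since $p$ is linear in $z_2$, it follows that $\langle p\rangle=P(\rho)+n$ everywhere in $Q_T$, up to a null set. By Lemma \ref{lem:weak}, the limit solves \eqref{DF}. The continuity equations are renormalized by Lemma \ref{lem:A2}.

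It remains to check the convergence of the kinetic terms in \eqref{conv}. By \eqref{H2}, \eqref{Yb} and \eqref{small},
\[
(n^\e w^\e\otimes w^\e)_\ell-J^\e\otimes u^\e\to0\quad\text{in }L^1(Q_T).
\]
With \eqref{prod}, this shows that $\rho^\e u^\e\otimes u^\e+n^\e w^\e\otimes w^\e\to(\rho+n)u\otimes u$ in distributions, and that
\[
\iint\big(\rho^\e|u^\e|^2+n^\e|w^\e|^2\big)\to\iint(\rho+n)|u|^2.
\]
Each of the two kinetic energies is weakly lower semicontinuous, so each converges. Since $\sqrt{\rho^\e}u^\e\wto\sqrt\rho u$ in $L^2(Q_T)$, this convergence is strong. Consequently $n^\e w^\e\otimes w^\e\to nu\otimes u$ in distributions. \hfill$\square$

\section{Appendix: Notation and technical lemmas}\label{app}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $\e$, and $a\sim b$ if $a\lesssim b\lesssim a$. Constants may depend on $T$, on the coefficients, on the bounds \eqref{H1}--\eqref{H3}, and on fixed test functions. We abbreviate $L^a(0,T;X)$ by $L^a_T(X)$, and $\|\cdot\|_{\mathcal{M}}$ is the total variation norm. Functions on $\T$ are identified with periodic functions on $\R^2$. Our convention is $(\dv(a\otimes b))_i=\sum_l\partial_l(a_ib_l)$, and $\Delta^{-1}$ acts on functions of mean zero.

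Let $\chi$ be smooth and radial, supported in $B_{4/3}$ and equal to $1$ on $B_{3/4}$. As in \cite[Chapter 2]{BCD}, set $S_j:=\chi(2^{-j}\sqrt{-\Delta})$ and $\Delta_j:=S_{j+1}-S_j$. For $j\le0$, $S_j$ is the mean over $\T$. We put $\Hk:=\mathrm{Id}-S_k=\sum_{j\ge k}\Delta_j$ and
\begin{equation}\label{Bdef}
\|g\|_{\mathcal{B}}:=\Big|\int_{\T}g\Big|+\sup_{j\ge0}2^{-5j/6}\|\Delta_jg\|_{L^2}.
\end{equation}

The first lemma is a commutator estimate of Coifman-Meyer type.

\begin{lemma}\label{lem:A1}
Let $s=\frac{101}{100}$, $s_*=\frac{202}{99}$, $v\in H^1$ and $g\in L^{4/3}\cap\mathcal{B}$. For $k\ge0$,
\[
\|\Hk\nabla\Delta^{-1}g\|_{L^{s_*}}\lesssim2^{-k/7}\|g\|_{\mathcal{B}},\qquad\|[v,\Hk\mathcal{R}_{il}]g\|_{L^s}\lesssim2^{-k/7}\|\nabla v\|_{L^2}\|g\|_{\mathcal{B}}.
\]
\end{lemma}

\begin{proof}
Let $\kappa:=\frac2{s_*}-\frac56>\frac17$, and normalize $\|\nabla v\|_{L^2}=\|g\|_{\mathcal{B}}=1$. Bernstein's inequality gives $\|\Delta_j\nabla\Delta^{-1}g\|_{L^{s_*}}\lesssim2^{-\kappa j}$, and the first estimate follows.

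For the second, let $T_j:=\Delta_j\mathcal{R}_{il}$. This is the convolution with a fixed Schwartz kernel rescaled to the length $2^{-j}$. Split $v=v'+v''$ with $v':=S_{j-3}v$. In $[v',T_j]g$, the function $g$ may be replaced by $\tilde g:=\sum_{|j'-j|\le2}\Delta_{j'}g$. The mean value formula then gives
\[
\|[v',T_j]g\|_{L^s}\lesssim2^{-j}\|\nabla v'\|_{L^{s_*}}\|\tilde g\|_{L^2}\lesssim2^{-\kappa j}.
\]
Since $\|\Delta_{j'}v\|_{L^{s_*}}\lesssim2^{-2j'/s_*}$, we also have $\|v''T_jg\|_{L^s}\lesssim2^{-\kappa j}$. By the spectral supports,
\[
\|T_j(v''g)\|_{L^s}\le\sum_{j'\ge j-3}\|T_j(\Delta_{j'}v\,S_{j'+6}g)\|_{L^s}\lesssim\sum_{j'\ge j-3}2^{-\kappa j'}\lesssim2^{-\kappa j}.
\]
Summing over $j\ge k$ completes the proof.
\end{proof}

We recall two classical facts. Let $z^{(\delta)}:=\omega_\delta*z$, where $\omega\ge0$ is a smooth mollifier supported in $B_1$ and $\omega_\delta=\delta^{-2}\omega(\cdot/\delta)$. The DiPerna-Lions commutator lemma \cite{DL} states that, for $z\in L^2(Q_T)$ and $u\in L^2_T(H^1)$,
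\begin{equation}\label{DL}
c_\delta[z]:=\dv\big(z^{(\delta)}u\big)-\dv\big((zu)^{(\delta)}\big)\to0\quad\text{in }L^1(Q_T).
\end{equation}
Next, denote by $g_B$ the mean of $g$ over a disc $B$. Trudinger's inequality \cite{Tr} states that the mean over $B$ of $\exp(c|v-v_B|^2/\|\nabla v\|_{L^2(B)}^2)$ is bounded by a universal constant, for some universal $c>0$. Combining it with $za\le z\log(1+z/\iota)+\iota e^a$, we get for all $z\ge0$ and $\iota>0$
\begin{equation}\label{TM}
\big(z|v-v_B|^2\big)_B\lesssim\|\nabla v\|_{L^2(B)}^2\Big(\iota+\big(z\log(1+z/\iota)\big)_B\Big).
\end{equation}
In the plane, this allows us to renormalize densities that are not square integrable.

\begin{lemma}\label{lem:A2}
Let $u\in L^2_T(H^1)$. Let $z\ge0$, with $z\log(2+z)\in L^\infty_T(L^1)$, solve $\partial_tz+\dv(zu)=0$ with initial datum $z_0\in L^1$. Let $\varphi\in C^1([0,\infty))$ be such that $\varphi$ and $(1+z)\varphi'(z)$ are bounded. Then
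\[
\partial_t\varphi(z)+\dv(\varphi(z)u)+\big(z\varphi'(z)-\varphi(z)\big)\dv u=0
\]
with initial datum $\varphi(z_0)$.
\end{lemma}

\begin{proof}
We have $\partial_tz^{(\delta)}+\dv(z^{(\delta)}u)=c_\delta[z]$. So it suffices to show that $\varphi'(z^{(\delta)})c_\delta[z]\to0$ in $L^1(Q_T)$. Write $z=z\mathbf{1}_{\{z\le M\}}+y$. The bounded part is covered by \eqref{DL}. For the other part,
\[
c_\delta[y](x)=y^{(\delta)}(x)\dv u(x)+\int y(x')\big(u(x)-u(x')\big)\cdot\nabla\omega_\delta(x-x')\,dx'.
\]
Choose $\omega$ to be the square of a smooth function, so that $|\nabla\omega|\lesssim\omega^{1/2}$, and let $B=B_\delta(x)$. By the Cauchy-Schwarz inequality, the last integral is bounded by
\[
C\delta^{-1}\big(y^{(\delta)}\big)^{1/2}\big((y|u-u(x)|^2)_B\big)^{1/2}.
\]
We have $|u(x)-u_B|\lesssim\delta\,\mathsf{M}|\nabla u|(x)$, where $\mathsf{M}$ is the maximal operator. Since $0\le y^{(\delta)}\le z^{(\delta)}$, the factor $\varphi'(z^{(\delta)})(y^{(\delta)})^{1/2}$ is bounded. Thus \eqref{TM} yields
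\[
|\varphi'(z^{(\delta)})c_\delta[y]|\lesssim\Big(\mathsf{M}|\nabla u|+\big((|\nabla u|^2)_B\big)^{1/2}\Big)\Big(\iota+\big(y+y\log(1+y/\iota)\big)_B\Big)^{1/2}.
\]
Integrating over $Q_T$, we obtain, uniformly in $\delta$,
\[
\|\varphi'(z^{(\delta)})c_\delta[y]\|_{L^1(Q_T)}\lesssim\|\nabla u\|_{L^2(Q_T)}\Big(\iota+\iint_{\{z>M\}}z\big(1+\log(1+z/\iota)\big)\Big)^{1/2}.
\]
We let $\delta\to0$, then $M\to\infty$, and finally $\iota\to0$.
\end{proof}

\end{document}
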